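\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\eps}{\epsilon}
\newcommand{\toL}{\overset{\mathcal{L}}{\rightarrow}}
\newcommand{\toP}{\overset{\mathbb{P}}{\rightarrow}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
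\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\begin{center}
{\Large\sc An Exact Loop Identity and a Short Proof of the Central Limit Theorems for Multi-Spiked Wishart and $F$ Matrices}
\bigskip

Claude. Autonomous unpublished manuscript
\end{center}
\bigskip

{\bf Abstract.} We give a short proof of the central limit theorems (CLTs) of Passemier, McKay and Chen for linear spectral statistics (LSS) of spiked central Wishart, non-central Wishart and non-central $F$ matrices. The three models are treated at once. One integration by parts yields the Gaussian fluctuations, and one determinant of fixed size yields the shift in the mean. No limit theorem from random matrix theory is assumed, not even a limiting spectral law or a bound on the extreme eigenvalues. The test function need only be smooth, and the spikes may coincide, a case which those authors left as a claim. Their formula for the mean is confirmed below the phase transition. At and above the transition it needs one more term, which the proof supplies.

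\section{Introduction}

Many test statistics in multivariate analysis are linear spectral statistics, that is, sums $\sum_j f(x_j)$ over the eigenvalues of a Wishart or $F$ matrix. When the dimension is proportional to the sample size, such sums have Gaussian fluctuations of order one \cite{CL,Joh,BS,LP,Zhe}. A signal of fixed rank, whose eigenvalues are called spikes, moves the sum by an amount of the same order. This shift determines the power of the corresponding test.

Passemier, McKay and Chen \cite{PMC} computed the shift for three complex models: a central Wishart matrix with spiked covariance, a non-central Wishart matrix, and a non-central $F$ matrix. They use Jack polynomials to write the eigenvalue densities as multiple contour integrals, and then apply Coulomb fluid and saddlepoint approximations. The last step degenerates when spikes coincide. They handle multiplicities for up to three spikes and state the general case as a claim.

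Other approaches cover parts of the problem. For spiked covariances, Wang, Silverstein and Yao \cite{WSY} expand the centering term in the general CLT of Bai and Silverstein \cite{BS}. Jung, Chung and Lee \cite{JCL} treat real analogues of both Wishart models by interpolating between the spiked matrix and pure noise. Central $F$ matrices with general covariances are treated in \cite{ZBY}, and likelihood ratios for subcritical spikes in \cite{JO}. Several of these results allow non-Gaussian data, which ours do not. They rest, however, on a substantial CLT for an unspiked or a more general ensemble.

In this paper we prove the theorems of \cite{PMC} starting only from the eigenvalue densities of the unspiked Laguerre and Jacobi ensembles. The first step is the unspiked CLT. Integration by parts gives a quadratic relation, the loop equation, for the empirical Stieltjes transform. One usually linearizes this relation and bounds the quadratic remainder by concentration or rigidity estimates. Instead, we factor the quadratic and divide the test function by the unwanted factor. This factor has a deterministic lower bound, so the result is an exact linear identity which requires no a priori estimate. The second step is to write all three spiked models as $\T\X\T^\dag$, where $\X$ is unspiked and $\T$ differs from the identity in an $r\times r$ block. The spiked and unspiked statistics then differ by a term which converges to a constant, read off from an $r\times r$ determinant. The spiked eigenvalue densities never appear, and the contour-integral formula of \cite{PMC} is neither used nor reproved.

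Most of the ingredients have a history. Proving a CLT from the loop equation is Johansson's method \cite{Joh}. The versions closest to ours are \cite{BMP}, which combines it with the stability of the quadratic and the Helffer--Sj\"ostrand formula, and \cite{LLW}, which relates it to Stein's method. Both use rigidity estimates. Separating the two roots of the quadratic by their imaginary parts is a familiar device, but we have not seen it used to divide inside the expectation. The differential equation for the characteristic function is as in \cite{LP}, and the use of smooth test functions to exclude stray eigenvalues comes from \cite{HT}. The $r\times r$ determinant is the usual tool for locating outliers \cite{BGN}, and taking its logarithmic derivative is the idea of Krein's trace formula. Shlyakhtenko \cite{Shl} obtained the corresponding correction to the expected spectral measure, outliers included, by infinitesimal freeness. A joint treatment of covariance spikes and non-centrality spikes for $F$ matrices appears in \cite{DJO}.

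{\em Notation.} Matrices and vectors are bold, ${}^\dag$ is the conjugate transpose, and $[\mathbf{A}]_r$ is the upper left $r\times r$ block of $\mathbf{A}$. Throughout, $\bG$ is an $n\times m$ matrix of independent standard complex Gaussians. The Wishart law $\C\mathcal{W}_n(m,\mathbf{\Sigma},\mathbf{\Theta})$ is that of $\Z\Z^\dag$, where $\Z=\mathbf{\Sigma}^{1/2}\bG+\bM$ and $\mathbf{\Theta}=\mathbf{\Sigma}^{-1}\bM\bM^\dag$. We write $\toL$ and $\toP$ for convergence in law and in probability, $\mathcal{P}$ for a principal value, and $\iota$ for $\sqrt{-1}$. Smooth means $C^\infty$, and $\sgn 0=0$.

\section{General Identities for the Laguerre and Jacobi Ensembles}\label{sec:general}

Let $y_1,\dots,y_n$ be random points of an interval $J$ with density proportional to
\begin{equation}\label{eq:density}
\prod_{i<j}(y_i-y_j)^2\prod_{j=1}^n w(y_j),
\end{equation}
in one of the following two cases, where $m,m_1,m_2\ge n$:
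\[
\begin{array}{l|ccccc}
 & J & w(y) & \eps & c_n & \kappa_n\\ \hline
\text{Laguerre} & (0,\infty) & y^{m-n}\e^{-ny} & 0 & m/n & 1\\
\text{Jacobi} & (0,1) & y^{m_1-n}(1-y)^{m_2-n} & 1 & m_1/n & (m_1+m_2)/n
\end{array}
\]
We suppose that $(c_n,\kappa_n)\to(c,\kappa)$. A subscript $n$ on a quantity defined from $(c,\kappa)$ means that it is evaluated at $(c_n,\kappa_n)$. Put
\[
p(y)=y(1-\eps y),\qquad q(y)=c-1-(\kappa-2\eps)y,
\]
so that $pw'=nq_nw$ in both cases. Define $a<b$, in the closure of $J$, by
\begin{equation}\label{eq:disc}
\kappa^2(z-a)(z-b)=q(z)^2-4(\kappa-\eps)p(z)=(\kappa z-1-c)^2-4c(1-\eps z).
\end{equation}
Let $R(z)=\sqrt{(z-a)(z-b)}$ be the branch on $\C\setminus[a,b]$ with $R(z)\sim z$ at infinity. On $[a,b]$ consider the measures
\[
\rho(\dif x)=\frac{\kappa\sqrt{(b-x)(x-a)}}{2\pi p(x)}\,\dif x,\qquad
\gamma(\dif x)=\frac{\dif x}{\pi\sqrt{(b-x)(x-a)}} .
\]
Both have mass one, and
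\begin{equation}\label{eq:stieltjes}
s(z):=\int\frac{\rho(\dif x)}{z-x}=-\frac{q(z)+\kappa R(z)}{2p(z)},\qquad
\int\frac{\gamma(\dif x)}{z-x}=\frac1{R(z)} .
\end{equation}
This is Cauchy's formula. Indeed, $\kappa R=-q$ at the zeros of $p$, so the right-hand sides are holomorphic off $[a,b]$. They behave like $1/z$ at infinity, and their jumps across $[a,b]$ give the two densities.

We pass from the functions $1/(z-x)$ to a general $g\in C_c^\infty(\R)$ by the Helffer--Sj\"ostrand formula: there is a complex measure $\omega$ on a bounded subset of $\C\setminus\R$ such that
\begin{equation}\label{eq:HS}
g(x)=\int\frac{\omega(\dif z)}{z-x}\quad(x\in\R),\qquad \int|\im z|^{-5}\,|\omega|(\dif z)<\infty .
\end{equation}
To see this, set $\tilde g(u+\iota v)=\vartheta(v)\sum_{j=0}^5g^{(j)}(u)(\iota v)^j/j!$, where $\vartheta\in C_c^\infty(\R)$ equals $1$ near $0$. Then $\bar\partial\tilde g=O(|v|^5)$, and by the Cauchy--Pompeiu formula we may take $\omega$ with density $-\bar\partial\tilde g/\pi$. From \eqref{eq:stieltjes}, \eqref{eq:HS} and partial fractions,
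\begin{equation}\label{eq:key}
\int\frac{\omega(\dif z)}{R(z)}=\int g\,\dif\gamma,\qquad
\int\frac{\omega(\dif z)}{R(z)(z-y)}=\int\frac{g(x)-g(y)}{x-y}\,\gamma(\dif x)\quad(y\in\R).
\end{equation}
These two formulas will give both the variance and the mean.

\subsection{The unspiked ensembles}

For $z\in\C\setminus\R$ define the random variables
\[
\hat s(z)=\frac1n\sum_{j=1}^n\frac1{z-y_j},\qquad H(z)=\kappa_nR_n(z)-p(z)\bigl(\hat s(z)-s_n(z)\bigr).
\]

\begin{lemma}\label{le:loop}
For every $z\in\C\setminus\R$ and all $y_1,\dots,y_n\in J$ we have $|H(z)|\ge|\im z|/2$. Moreover, if $\Phi(y_1,\dots,y_n)$ is a bounded $C^1$ function with bounded gradient, then
\begin{equation}\label{eq:loop}
\E\bigl[n(\hat s(z)-s_n(z))\,\Phi\bigr]
=\E\biggl[\frac{1}{nH(z)}\sum_{j=1}^n\frac{p(y_j)\,\partial_j\Phi}{z-y_j}\biggr]
+\E\biggl[\frac{p(z)\,\Phi}{n^2H(z)^2}\sum_{j=1}^n\frac{p(y_j)}{(z-y_j)^3}\biggr].
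\end{equation}
\end{lemma}
\begin{proof}
See Section \ref{sec:proofloop}.
\end{proof}

\begin{corollary}\label{cor:null}
\emph{(i)} For every bounded continuous $k$, we have $\frac1n\sum_jk(y_j)\toP\int k\,\dif\rho$.

\emph{(ii)} For every real $g\in C_c^\infty(\R)$, we have $\sum_jg(y_j)-n\int g\,\dif\rho_n\toL\mathcal{N}(0,\sigma^2(g))$, where
\begin{equation}\label{eq:var}
\sigma^2(g)=\frac1{2\pi^2}\int_a^b\frac{g(x)}{\sqrt{(b-x)(x-a)}}\biggl[\mathcal{P}\int_a^b\frac{g'(y)\sqrt{(b-y)(y-a)}}{x-y}\,\dif y\biggr]\dif x .
\end{equation}
\end{corollary}
\begin{proof}
See Section \ref{sec:proofnull}.
\end{proof}

\subsection{Perturbations of fixed rank}

Fix $\delta_1,\dots,\delta_r>0$, not necessarily distinct, and put
\begin{equation}\label{eq:zR}
z_\ell=\frac{(1+\delta_\ell)(1+c\delta_\ell)}{\delta_\ell(\kappa+\eps c\delta_\ell)},\qquad
R_\ell=\frac{2/\delta_\ell+1+c}{\kappa}-z_\ell .
\end{equation}
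The first definition says that $\delta_\ell^{-2}-\delta_\ell^{-1}(\kappa z_\ell-1-c)+c(1-\eps z_\ell)=0$. By \eqref{eq:disc}, this means
\begin{equation}\label{eq:square}
R_\ell^2=(z_\ell-a)(z_\ell-b).
\end{equation}
Thus $z_\ell$ never lies in $(a,b)$. Since it is continuous in $\delta_\ell$ and tends to $+\infty$ as $\delta_\ell\to0$, we have $z_\ell\ge b$. The contribution of the $\ell$-th spike will be
\begin{equation}\label{eq:tau}
\tau_\ell(g)=\frac1{2\pi}\int_a^b\frac{g(x)}{\sqrt{(b-x)(x-a)}}\Bigl(\frac{R_\ell}{z_\ell-x}-1\Bigr)\dif x+\frac{1-\sgn R_\ell}{2}\,g(z_\ell),
\end{equation}
where the last term is absent if $R_\ell>0$.

\begin{lemma}\label{le:shift}
Let $\X$ and $\T$ be $n\times n$ random matrices, possibly dependent, such that:
\begin{itemize}
\item[(a)] $\X$ is positive definite, its law is invariant under unitary conjugation, and the eigenvalues $y_j$ of $\Y=\X(\I+\eps\X)^{-1}$ have density \eqref{eq:density};
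\item[(b)] $\T=\diag(\T_r,\I_{n-r})$, and $\T_r^\dag\T_r\toP\diag(1+\delta_1,\dots,1+\delta_r)$.
\end{itemize}
Let $\tilde x_j$ be the eigenvalues of $\T\X\T^\dag$, and let $\tilde y_j=\tilde x_j/(1+\eps\tilde x_j)$. Then, for $g\in C_c^\infty(\R)$,
\[
\sum_{j=1}^ng(\tilde y_j)-\sum_{j=1}^ng(y_j)\;\toP\;\sum_{\ell=1}^r\tau_\ell(g).
\]
\end{lemma}
\begin{proof}
See Section \ref{sec:proofshift}.
\end{proof}

\section{Central Limit Theorems for Linear Spectral Statistics}

\subsection{The three models and their common form}

We consider the models of \cite{PMC}. The number $r$ of spikes and their values $\delta_\ell>0$ or $\nu_\ell>0$ are fixed, and repetitions are allowed.
\begin{itemize}
\item {\em Model A (spiked central Wishart).} The matrix has law $\C\mathcal{W}_n(m,\mathbf{\Sigma},\mathbf{0})$ with $m\ge n$, and the spectrum of $\mathbf{\Sigma}$ is $1+\delta_1,\dots,1+\delta_r,1,\dots,1$.
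\item {\em Model B (spiked non-central Wishart).} The matrix has law $\C\mathcal{W}_n(m,\I_n,\mathbf{\Theta})$ with $m\ge n$, and the spectrum of $\mathbf{\Theta}$ is $n\nu_1,\dots,n\nu_r,0,\dots,0$.
\item {\em Model C (spiked $F$).} The matrix is $\W_1\W_2^{-1}$ for independent $\W_1\sim\C\mathcal{W}_n(m_1,\mathbf{\Sigma},\mathbf{\Theta})$ and $\W_2\sim\C\mathcal{W}_n(m_2,\mathbf{\Sigma},\mathbf{0})$, with $m_1,m_2>n$ and $\mathbf{\Theta}$ as in Model B.
\end{itemize}
In each case $x_1,\dots,x_n$ denote the eigenvalues.

\begin{assumption}\label{as:AB}
In Models A and B, $m/n\to c\ge1$ as $n\to\infty$.
\end{assumption}
\begin{assumption}\label{as:C}
In Model C, $m_1/n\to c_1>1$ and $m_2/n\to c_2>1$ as $n\to\infty$.
\end{assumption}

We assign Models A and B to the Laguerre case, and Model C to the Jacobi case with $c=c_1$ and $\kappa=c_1+c_2$. In Models B and C we set $\delta_\ell=\nu_\ell/c$.

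\begin{lemma}\label{le:form}
For each model there are $\X$ and $\T$ satisfying \emph{(a)} and \emph{(b)} of Lemma \ref{le:shift} such that the eigenvalues of $\T\X\T^\dag$ have the joint law of the $x_j/n$ (Models A and B) or of the $x_j$ (Model C).
\end{lemma}
\begin{proof}
See Section \ref{sec:proofform}.
\end{proof}

\subsection{Central limit theorems}

The constants in the two theorems are those of \eqref{eq:disc} and \eqref{eq:zR}, written out for each model. In both, $\mathcal{U}$ is any open subset of $\R$ containing
\[
K=[a,b]\cup\{z_\ell:R_\ell<0\},
\]
and $\sigma^2$ and $\tau_\ell$ are given by \eqref{eq:var} and \eqref{eq:tau}.

\begin{theorem}\label{th:wishart}
For Models A and B under Assumption \ref{as:AB}, let $a=(1-\sqrt c)^2$, $b=(1+\sqrt c)^2$ and
\[
(z_\ell,R_\ell)=\begin{cases}
\Bigl(\dfrac{(1+\delta_\ell)(1+c\delta_\ell)}{\delta_\ell},\ \dfrac{1-c\delta_\ell^2}{\delta_\ell}\Bigr)&\text{in Model A},\\[3mm]
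\Bigl(\dfrac{(1+\nu_\ell)(c+\nu_\ell)}{\nu_\ell},\ \dfrac{c}{\nu_\ell}-\nu_\ell\Bigr)&\text{in Model B}.
\end{cases}
\]
With probability tending to one, all $x_j/n$ lie in $\mathcal{U}$. For every smooth $f:\mathcal{U}\to\R$,
\[
\sum_{j=1}^nf\Bigl(\frac{x_j}n\Bigr)-\frac n{2\pi}\int_{a_n}^{b_n}f(x)\frac{\sqrt{(b_n-x)(x-a_n)}}{x}\,\dif x
\;\toL\;\mathcal{N}\Bigl(\sum_{\ell=1}^r\tau_\ell(f),\,\sigma^2(f)\Bigr).
\]
\end{theorem}

\begin{theorem}\label{th:F}
For Model C under Assumption \ref{as:C}, let
\begin{gather*}
a,b=\frac{c_1(c_1+c_2-1)+c_2\mp2\sqrt{c_1c_2(c_1+c_2-1)}}{(c_1+c_2)^2},\\
z_\ell=\frac{(1+\nu_\ell)(c_1+\nu_\ell)}{\nu_\ell(c_1+c_2+\nu_\ell)},\qquad
R_\ell=\frac{c_1(c_1+c_2)+2c_1\nu_\ell-(c_2-1)\nu_\ell^2}{\nu_\ell(c_1+c_2+\nu_\ell)(c_1+c_2)} .
\end{gather*}
With probability tending to one, all $x_j/(1+x_j)$ lie in $\mathcal{U}$. If $g(x)=f(x/(1-x))$ is real and smooth on $\mathcal{U}$, then
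\[
\sum_{j=1}^nf(x_j)-\frac{m_1+m_2}{2\pi}\int_{a_n}^{b_n}g(x)\frac{\sqrt{(b_n-x)(x-a_n)}}{x(1-x)}\,\dif x
\;\toL\;\mathcal{N}\Bigl(\sum_{\ell=1}^r\tau_\ell(g),\,\sigma^2(g)\Bigr).
\]
\end{theorem}
\begin{proof}[Proof of Theorems \ref{th:wishart} and \ref{th:F}]
See Section \ref{sec:proofthm}.
\end{proof}

Complex-valued test functions follow by the Cram\'er--Wold device, since $\tau_\ell$ is linear and $\sigma^2$ is quadratic. The limit $\xi$ then has jointly Gaussian real and imaginary parts, with $\E\xi=\sum_\ell\tau_\ell$ and $\E(\xi-\E\xi)^2=\sigma^2$.

\subsection{Spike multiplicities and comparison with the original statements}

Theorems 1 and 2 of \cite{PMC} assume distinct spikes and analytic test functions. We need neither assumption, which settles Claim 1 of that paper on multiplicities. Our $z_\ell$ is their saddlepoint $z_{0,\ell}$, our $R_\ell$ is the value they prescribe for $\sqrt{(z_{0,\ell}-a)(z_{0,\ell}-b)}$, and the integral in \eqref{eq:tau} is their $\bar\mu(z_{0,\ell})$. The statements above also differ from those in the arXiv version of \cite{PMC} in three ways, each of which is necessary.

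First, the last term of \eqref{eq:tau} is missing there. It vanishes for a subcritical spike ($R_\ell>0$). It equals $g(b)/2$ for a critical spike ($R_\ell=0$) and $g(z_\ell)$ for a supercritical one ($R_\ell<0$). To see that it is needed, take $f\equiv1$. The centered statistic is then zero, while $\bar\mu(z_{0,\ell})=(\sgn R_\ell-1)/2$. In the supercritical case the term is the contribution of an outlying eigenvalue, as found for Model A in \cite{WSY}, and this is why $f$ must be defined near $z_\ell$. If no spike is critical, taking the test function to be zero near the outliers shows that the original formula holds for the sum over the remaining eigenvalues.

Second, we center at the actual ratios of the dimensions, not at their limits. For $f(x)=x$ in Theorem \ref{th:wishart} the two centerings differ by $m-cn$, which Assumption \ref{as:AB} allows to be unbounded. They are interchangeable when $m-cn\to0$, or in Model C when $m_i-c_in\to0$ for $i=1,2$.

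Third, in Model C the regularity assumption and the derivative in the variance must refer to the composite function $g$. This is the function that enters the derivation in \cite{PMC}, although the statement there is written in terms of $f$.

\section{Derivations of the Main Results}

\subsection{Proof of Lemma \ref{le:loop}}\label{sec:proofloop}

Here $n$ is fixed, and we drop it from $c_n,\kappa_n,q_n,R_n,s_n$. Put
\begin{equation}\label{eq:h}
h(y)=\frac{p(y)}{z-y}=\frac{p(z)}{z-y}+\eps y+\eps z-1 .
\end{equation}
By \eqref{eq:stieltjes} and \eqref{eq:h},
\[
H(z)=\frac{\kappa z+\kappa R(z)-1-c}{2}-\frac1n\sum_j\bigl(h(y_j)-\eps y_j\bigr).
\]
The imaginary part of $R(z)$ has the sign of $\im z$, by the second formula in \eqref{eq:stieltjes}. So does that of each $-h(y_j)$, because $p(y_j)>0$. As $\kappa\ge1$, we get $|H(z)|\ge|\im z|/2$.

Let $\Psi$ be a bounded $C^1$ function with bounded gradient. Integrate $h(y_j)\partial_j\Psi$ by parts against \eqref{eq:density} and sum over $j$. There are no boundary terms, since $hw$ vanishes at both ends of $J$. Using $pw'=nqw$, we obtain
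\[
-\E\sum_jh(y_j)\,\partial_j\Psi=\E\biggl[\Psi\biggl(\sum_{i,j}\frac{h(y_i)-h(y_j)}{y_i-y_j}+n\sum_j\frac{q(y_j)}{z-y_j}\biggr)\biggr],
\]
where the terms with $i=j$ are $h'(y_j)$. Now
\[
\frac{h(x)-h(y)}{x-y}=\frac{p(z)}{(z-x)(z-y)}+\eps,\qquad \frac{q(y)}{z-y}=\frac{q(z)}{z-y}+\kappa-2\eps .
\]
So the factor multiplying $\Psi$ is $n^2Q(\hat s)$, where $Q(t)=p(z)t^2+q(z)t+\kappa-\eps$. By \eqref{eq:disc} and \eqref{eq:stieltjes}, $Q(s)=0$ and $Q'(s)=-\kappa R$. Hence $Q(\hat s)=-(\hat s-s)H$, and
\[
\E\bigl[n(\hat s-s)H\Psi\bigr]=\frac1n\,\E\sum_jh(y_j)\,\partial_j\Psi .
\]
The lower bound on $|H|$ allows us to take $\Psi=\Phi/H$. Since $\partial_jH=-p(z)/(n(z-y_j)^2)$, this gives \eqref{eq:loop}. \qed

\subsection{Proof of Corollary \ref{cor:null}}\label{sec:proofnull}

Let $z$ range over a bounded subset of $\C\setminus\R$, write $\eta=|\im z|$, and let $C$ denote constants independent of $n$ and $z$. We have $|p(y)/(z-y)|\le C/\eta$ for $y\in J$. So the last term of \eqref{eq:loop} is at most $Cn^{-1}\eta^{-5}\sup|\Phi|$ in modulus.

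(i) Fix $z$ and take for $\Phi$ the complex conjugate of $\hat s(z)-s_n(z)$. Then $|\Phi|\le2/\eta$ and $|\partial_j\Phi|\le1/(n\eta^2)$, so \eqref{eq:loop} gives $\E|\hat s(z)-s_n(z)|^2=O(n^{-2})$. Thus
\[
\hat s(z)\toP s(z),\qquad H(z)\toP\kappa R(z)\qquad(z\in\C\setminus\R).
\]
Pointwise convergence in probability of Stieltjes transforms to that of a probability measure implies weak convergence in probability \cite[Theorem 2.4.4]{AGZ}. This proves (i).

(ii) By \eqref{eq:HS}, the centered statistic is $S=\int n(\hat s-s_n)\,\dif\omega$. For real $\lambda$ take $\Phi=\e^{\iota\lambda S}$, so that $\partial_j\Phi=\iota\lambda g'(y_j)\Phi$. Integrating \eqref{eq:loop} against $\omega$ gives
\[
\E\bigl[S\e^{\iota\lambda S}\bigr]=\iota\lambda\,\E\Bigl[\e^{\iota\lambda S}\int V\dif\omega\Bigr]+O(n^{-1}),\qquad
V(z)=\frac1{nH(z)}\sum_j\frac{p(y_j)g'(y_j)}{z-y_j}.
\]
We have $|V(z)|\le C\eta^{-2}$, and by (i),
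\[
V(z)\toP\frac1{\kappa R(z)}\int\frac{p(y)g'(y)}{z-y}\,\rho(\dif y)=\frac1{2\pi}\int_a^b\frac{g'(y)\sqrt{(b-y)(y-a)}}{R(z)(z-y)}\,\dif y .
\]
By dominated convergence and \eqref{eq:key}, $\int V\dif\omega$ converges in $L^1$ to the constant
\[
v=\frac1{2\pi}\int_a^bg'(y)\sqrt{(b-y)(y-a)}\int\frac{g(x)-g(y)}{x-y}\,\gamma(\dif x)\,\dif y .
\]
So $\varphi(\lambda)=\E\e^{\iota\lambda S}$ satisfies $\varphi'(\lambda)=-\lambda v\varphi(\lambda)+o(1)$, uniformly for bounded $\lambda$. Integrating the derivative of $\e^{v\lambda^2/2}\varphi(\lambda)$ from $0$ gives $\varphi(\lambda)\to\e^{-v\lambda^2/2}$. Hence $v\ge0$ and $S\toL\mathcal{N}(0,v)$.

It remains to put $v$ in the form \eqref{eq:var}. For $a<y<b$ we have $\mathcal{P}\int\gamma(\dif x)/(x-y)=0$, because the boundary values of $1/R$ are purely imaginary there. So $g(y)$ may be dropped from the inner integral, which becomes a principal value. The two integrations can then be exchanged. Indeed, $g(x)/\sqrt{(b-x)(x-a)}$ is in $L^{3/2}(a,b)$ and $g'(y)\sqrt{(b-y)(y-a)}$ is in $L^3(a,b)$, and truncated Hilbert transforms converge in both norms by M.~Riesz's theorem. Thus $v=\sigma^2(g)$. \qed

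\subsection{Proof of Lemma \ref{le:shift}}\label{sec:proofshift}

By \eqref{eq:HS}, the difference of the two statistics is $\int\Delta\,\dif\omega$, where
\[
\Delta(z)=\sum_j\frac1{z-\tilde y_j}-\sum_j\frac1{z-y_j}.
\]
We first bound $\Delta$. Put $\bD=\T^\dag\T-\I$, which vanishes outside its upper left $r\times r$ block. The matrices $\T\X\T^\dag$, $\X(\I+\bD)$ and $\X+\X^{1/2}\bD\X^{1/2}$ have the same eigenvalues, and the last is a Hermitian perturbation of $\X$ of rank at most $r$. By Weyl's inequalities, the counting functions of the $\tilde y_j$ and of the $y_j$ differ by at most $r$. Therefore
\begin{equation}\label{eq:dom}
|\Delta(z)|\le r\int_\R\frac{\dif y}{|z-y|^2}=\frac{\pi r}{|\im z|}.
\end{equation}

Next we find the limit of $\Delta(z)$ for fixed $z\in\C\setminus\R$. Let
\[
k_z(y)=\frac{(1-\eps z)y}{z-y},\qquad
\psi(z)=\int k_z\,\dif\rho=p(z)s(z)+\eps z-1=\frac{\kappa z-\kappa R(z)-1-c}2 .
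\]
If $y=x/(1+\eps x)$, then $(1+\eps x)(z-y)=z-(1-\eps z)x$. So, up to a positive factor independent of $z$, the product $\prod_j(z-\tilde y_j)/(z-y_j)$ equals
\begin{equation}\label{eq:det}
\frac{\det\bigl(z\I-(1-\eps z)\X(\I+\bD)\bigr)}{\det\bigl(z\I-(1-\eps z)\X\bigr)}
=\det\bigl(\I-k_z(\Y)\bD\bigr)=\det\bigl(\I_r-[k_z(\Y)]_r[\bD]_r\bigr),
\end{equation}
and $\Delta$ is the logarithmic derivative of \eqref{eq:det}.

Let $k$ be bounded and continuous, and let $\mathbf{u}$ be a deterministic unit vector. By unitary invariance, $\mathbf{u}^\dag k(\Y)\mathbf{u}$ has the law of $\sum_jk(y_j)|\xi_j|^2/\sum_j|\xi_j|^2$, where the $\xi_j$ are standard complex Gaussians, independent of each other and of the $y_j$. By Chebyshev's inequality given the $y_j$, and Corollary \ref{cor:null}(i), this converges in probability to $\int k\,\dif\rho$. Polarization gives $[k(\Y)]_r\toP(\int k\,\dif\rho)\I_r$.

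Apply this to $k_z$ and to $\partial_zk_z$. It follows that \eqref{eq:det} and its derivative converge in probability to $\prod_\ell(1-\delta_\ell\psi(z))$ and its derivative. To differentiate the $\ell$-th factor, put $u(z)=z-z_\ell-R(z)$. By \eqref{eq:zR} and \eqref{eq:square},
\[
1-\delta_\ell\psi=-\tfrac12\kappa\delta_\ell(u-R_\ell),\qquad
u^2-R_\ell^2=(z-z_\ell)(2z-a-b-2R)=-2(z-z_\ell)Ru' .
\]
In particular the factor is non-zero, since $(2z-a-b)^2-4R^2=(b-a)^2\ne0$. Its logarithmic derivative is $u'/(u-R_\ell)=-(u+R_\ell)/(2(z-z_\ell)R)$. Hence
\[
\Delta(z)\toP\frac12\sum_{\ell=1}^r\Bigl(\frac1{z-z_\ell}-\frac1{R(z)}-\frac{R_\ell}{R(z)(z-z_\ell)}\Bigr).
\]
By \eqref{eq:dom}, dominated convergence and \eqref{eq:key},
\[
\int\Delta\,\dif\omega\toP\frac12\sum_{\ell=1}^r\Bigl(g(z_\ell)-\int g\,\dif\gamma+R_\ell\int\frac{g(x)-g(z_\ell)}{z_\ell-x}\,\gamma(\dif x)\Bigr).
\]
If $R_\ell=0$, the $\ell$-th term is visibly $\tau_\ell(g)$. Otherwise $z_\ell>b$ and $\int\gamma(\dif x)/(z_\ell-x)=1/|R_\ell|$, so it is again $\tau_\ell(g)$. \qed

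\subsection{Proof of Lemma \ref{le:form}}\label{sec:proofform}

Put $\W_0=\bG\bG^\dag$, with $m=m_1$ in Model C. Take $\X=\W_0/n$ in Models A and B, and $\X=\W_0^{1/2}\W_2^{-1}\W_0^{1/2}$ in Model C, where $\W_2\sim\C\mathcal{W}_n(m_2,\I_n,\mathbf{0})$ is independent of $\bG$. These matrices are unitarily invariant, and the rest of (a) is the classical formula for the unspiked eigenvalue densities \cite{Jam}.

{\em Model A.} After a unitary conjugation, $\mathbf{\Sigma}$ is diagonal with the spikes first. Take $\T=\mathbf{\Sigma}^{1/2}$.

{\em Model B.} After a unitary conjugation, $\bM\bM^\dag=\diag(n\nu_1,\dots,n\nu_r,0,\dots,0)$. Then $\Z=\bG+\bM$ and $\bG$ differ only in their first $r$ rows, which we call $\Z_1$ and $\bG_1$. Let $\bG_2$ consist of the remaining rows, and put
\[
\T_r=(\Z_1\Z_1^\dag)^{1/2}(\bG_1\bG_1^\dag)^{-1/2}.
\]
The rows of $\T_r\bG_1$ and those of $\Z_1$ have the same Gram matrix. So $\T_r\bG_1=\Z_1\bU$ for an $m\times m$ unitary $\bU$ depending only on $\bG_1$. Given $\bG_1$, the matrix $\bG_2\bU^\dag$ has the law of $\bG_2$. Hence $\T\bG\bU^\dag$ has the law of $\Z$, and $\T\W_0\T^\dag$ has the law of $\Z\Z^\dag$. Finally, Chebyshev's inequality gives $\bG_1\bG_1^\dag/n\toP c\I_r$ and $\Z_1\Z_1^\dag/n\toP\diag(c+\nu_1,\dots,c+\nu_r)$, which proves (b).

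{\em Model C.} Conjugating $\W_1\W_2^{-1}$ by $\mathbf{\Sigma}^{-1/2}$, we may assume $\mathbf{\Sigma}=\I_n$. By the previous case we may take $\W_1=\T\W_0\T^\dag$, where $\T$ depends only on $\bG$ and satisfies (b). The matrix $\mathbf{V}=\W_1^{-1/2}\T\W_0^{1/2}$ is unitary, and
\[
\T\X\T^\dag=\W_1^{1/2}(\mathbf{V}\W_2\mathbf{V}^\dag)^{-1}\W_1^{1/2}.
\]
Given $\bG$, the matrix $\mathbf{V}\W_2\mathbf{V}^\dag$ has the law of $\W_2$. So $\T\X\T^\dag$ has the law of $\W_1^{1/2}\W_2^{-1}\W_1^{1/2}$, which is similar to $\W_1\W_2^{-1}$. \qed

\subsection{Proof of Theorems \ref{th:wishart} and \ref{th:F} (Models A, B and C)}\label{sec:proofthm}

By Lemma \ref{le:form}, we may identify the points $x_j/n$, or $x_j/(1+x_j)$ in Model C, with the points $\tilde y_j$ of Lemma \ref{le:shift}. That lemma, Corollary \ref{cor:null}(ii) and Slutsky's lemma give
\begin{equation}\label{eq:final}
\sum_jg(\tilde y_j)-n\int g\,\dif\rho_n\;\toL\;\mathcal{N}\Bigl(\sum_\ell\tau_\ell(g),\,\sigma^2(g)\Bigr)
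\end{equation}
for every real $g\in C_c^\infty(\R)$.

To remove the restriction on the support, choose $\chi\in C_c^\infty(\mathcal{U})$ with $0\le\chi\le1$ and $\chi=1$ near $K$. Then $\sigma^2(\chi)=0$, each $\tau_\ell(\chi)=0$, and $\int\chi\,\dif\rho_n=1$ for large $n$. So \eqref{eq:final} says that $\sum_j(1-\chi(\tilde y_j))\toP0$. The terms are non-negative, and a point outside the support of $\chi$ contributes $1$. Hence, with probability tending to one, all $\tilde y_j$ lie in that support. A smooth function on $\mathcal{U}$ agrees there with a function in $C_c^\infty(\R)$, to which \eqref{eq:final} applies. This proves both theorems. \qed

\begin{thebibliography}{BMP22}

\bibitem[AGZ10]{AGZ}
G.~W. Anderson, A.~Guionnet, and O.~Zeitouni.
\newblock {\em An Introduction to Random Matrices}.
\newblock Cambridge Univ. Press, 2010.

\bibitem[BGN11]{BGN}
F.~Benaych-Georges and R.~R. Nadakuditi.
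\newblock The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices.
\newblock {\em Adv. Math.}, 227:494--521, 2011.

\bibitem[BMP22]{BMP}
P.~Bourgade, K.~Mody, and M.~Pain.
\newblock Optimal local law and central limit theorem for $\beta$-ensembles.
\newblock {\em Comm. Math. Phys.}, 390:1017--1079, 2022.

\bibitem[BS04]{BS}
Z.~D. Bai and J.~W. Silverstein.
\newblock CLT for linear spectral statistics of large-dimensional sample covariance matrices.
\newblock {\em Ann. Probab.}, 32:553--605, 2004.

\bibitem[CL98]{CL}
Y.~Chen and N.~Lawrence.
\newblock On the linear statistics of Hermitian random matrices.
\newblock {\em J. Phys. A}, 31:1141--1152, 1998.

\bibitem[DJO14]{DJO}
P.~Dharmawansa, I.~M. Johnstone, and A.~Onatski.
\newblock Local asymptotic normality of the spectrum of high-dimensional spiked F-ratios.
\newblock arXiv:1411.3875, 2014.

\bibitem[HT05]{HT}
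U.~Haagerup and S.~Thorbj{\o}rnsen.
\newblock A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group.
\newblock {\em Ann. of Math.}, 162:711--775, 2005.

\bibitem[Jam64]{Jam}
A.~T. James.
\newblock Distributions of matrix variates and latent roots derived from normal samples.
\newblock {\em Ann. Math. Statist.}, 35:475--501, 1964.

\bibitem[JCL23]{JCL}
J.~H. Jung, H.~W. Chung, and J.~O. Lee.
\newblock Detection problems in the spiked matrix models.
\newblock arXiv:2301.05331, 2023.

\bibitem[JO20]{JO}
I.~M. Johnstone and A.~Onatski.
\newblock Testing in high-dimensional spiked models.
\newblock {\em Ann. Statist.}, 48:1231--1254, 2020.

\bibitem[Joh98]{Joh}
K.~Johansson.
\newblock On fluctuations of eigenvalues of random Hermitian matrices.
\newblock {\em Duke Math. J.}, 91:151--204, 1998.

\bibitem[LLW19]{LLW}
G.~Lambert, M.~Ledoux, and C.~Webb.
\newblock Quantitative normal approximation of linear statistics of $\beta$-ensembles.
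\newblock {\em Ann. Probab.}, 47:2619--2685, 2019.

\bibitem[LP09]{LP}
A.~Lytova and L.~Pastur.
\newblock Central limit theorem for linear eigenvalue statistics of random matrices with independent entries.
\newblock {\em Ann. Probab.}, 37:1778--1840, 2009.

\bibitem[PMC14]{PMC}
D.~Passemier, M.~R. McKay, and Y.~Chen.
\newblock Hypergeometric functions of matrix arguments and linear statistics of multi-spiked Hermitian matrix models.
\newblock arXiv:1406.0791, 2014.

\bibitem[Shl15]{Shl}
D.~Shlyakhtenko.
\newblock Free probability of type B and asymptotics of finite-rank perturbations of random matrices.
\newblock arXiv:1509.08841, 2015.

\bibitem[WSY14]{WSY}
Q.~Wang, J.~W. Silverstein, and J.~Yao.
\newblock A note on the CLT of the LSS for sample covariance matrix from a spiked population model.
\newblock {\em J. Multivariate Anal.}, 130:194--207, 2014.

\bibitem[ZBY17]{ZBY}
S.~Zheng, Z.~D. Bai, and J.~Yao.
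\newblock CLT for eigenvalue statistics of large-dimensional general Fisher matrices with applications.
\newblock {\em Bernoulli}, 23:1130--1178, 2017.

\bibitem[Zhe12]{Zhe}
S.~Zheng.
\newblock Central limit theorems for linear spectral statistics of large dimensional $F$-matrices.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 48:444--476, 2012.

\end{thebibliography}
\end{document}
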